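\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-theorem*}{Main Theorem}
\newtheorem*{periodicity-theorem*}{Periodicity Theorem}
\newtheorem{corollary*}{Corollary}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vf}{\varphi}

\begin{document}

\title{Tame algebras with periodic simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
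We prove that if the simple modules of a tame symmetric algebra with $2$-regular Gabriel quiver are periodic, then they have period $4$. Hence the hypothesis on the period can be removed from the classification of $2$-regular algebras of generalized quaternion type. For arbitrary quivers we prove that, in positive characteristic, a tame algebra with periodic simple modules is periodic if and only if its Nakayama automorphism has finite outer order. In particular, all algebras of generalized quaternion type are then periodic. In characteristic zero we obtain periodicity of all their modules, with an explicit common period.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction and the main result}

We work over an algebraically closed field $K$. Algebras are finite-dimensional, basic, indecomposable and not simple, and modules are finite-dimensional right modules. We write $\Omega$ for the syzygy operator and $\tau$ for the Auslander--Reiten translation. A module $M$ is \emph{periodic} if $\Omega^n(M)\cong M$ for some $n\geq 1$, and the least such $n$ is its \emph{period}. An algebra $A$ is \emph{periodic} if it is a periodic module over its enveloping algebra $A^e$. In that case every indecomposable non-projective $A$-module is periodic \cite[Theorem~IV.11.19]{SY}.

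Green, Snashall and Solberg \cite{GSS} showed that an algebra with periodic simple modules is self-injective, and is periodic up to a twist by an automorphism. The periodicity conjecture \cite{ES1} predicted that such an algebra is periodic. This was confirmed for representation-finite algebras \cite{Du}, blocks of group algebras \cite{ES1} and algebras of polynomial growth \cite{BES}. It also holds for trivial extensions of algebras with finite outer automorphism group \cite{CDIM}. Recently Enomoto \cite{En} found a counterexample, by rescaling two relations of a weighted surface algebra.

Following Erdmann and Skowro\'nski \cite{ES3}, a representation-infinite tame symmetric algebra is of \emph{generalized quaternion type} if all its simple modules have period $4$. An algebra is \emph{$2$-regular} if exactly two arrows start and exactly two arrows end at each vertex of its Gabriel quiver. The Main Theorem of \cite{ES3} says that a $2$-regular symmetric algebra with at least three simple modules is of generalized quaternion type if and only if it satisfies (iii) below, and if and only if it satisfies (iv). The later work on other quivers \cite{EHS1,EHS2,Sk} also assumes period $4$. Whether this assumption is automatic for tame symmetric periodic algebras of non-polynomial growth is an open problem \cite[Problem]{ES2}.

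Our first result removes the assumption on the period, and so solves this problem for $2$-regular algebras.

\begin{main-theorem*}
Let $A$ be a $2$-regular symmetric algebra with at least three simple modules. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $A$ is tame and all simple $A$-modules are periodic.
\item $A$ is tame and periodic.
\item $A$ is tame and periodic of period $4$.
\item $A$ is socle equivalent to a weighted surface algebra other than a singular tetrahedral algebra, or is isomorphic to a non-singular higher tetrahedral algebra.
\end{enumerate}
\end{main-theorem*}

The algebras in (iv) are defined in \cite[Sections~2 and~3]{ES3}. What we prove is that (i) forces all simple modules to have period $4$. This step does not use the classification, and it holds for any number of simple modules.

Our second result needs no assumption on the quiver or on the periods.

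\begin{periodicity-theorem*}
Let $A$ be a tame algebra whose simple modules are periodic, and let $\nu$ be its Nakayama automorphism.
\begin{enumerate}[(i)]
\item If $\nu$ has finite order in $\Out(A)$, then there is $N\geq1$ such that $\Omega^N(M)\cong M$ for all indecomposable non-projective modules $M$, and $\Omega^N_{A^e}(A)$ is the twist of $A$ by a unipotent automorphism.
\item If $K$ has positive characteristic, then $A$ is periodic if and only if $\nu$ has finite order in $\Out(A)$.
\end{enumerate}
\end{periodicity-theorem*}

Thus the periodicity conjecture holds for tame symmetric algebras in positive characteristic. Enomoto's algebra degenerates to a special biserial algebra, so it is tame by \cite{Ge}. Hence the condition on $\nu$ cannot be omitted.

For symmetric algebras we also bound the periods. Let $m(A)$ be the least common multiple of the numbers $\ell_i-1$, where $\ell_i$ runs through the Loewy lengths of the endomorphism algebras of the indecomposable projective modules.

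\begin{corollary*}\label{cor:1}
Let $A$ be any algebra of generalized quaternion type, and let $m=m(A)$.
\begin{enumerate}[(i)]
\item If $K$ has characteristic $p>0$ and $p^k\geq\dim_KA$, then $A$ is periodic of period dividing $8mp^k$.
\item If $K$ has characteristic $0$, then every indecomposable non-projective $A$-module is periodic of period dividing $8m$.
\end{enumerate}
\end{corollary*}

Over the algebraic closure of a finite field all automorphisms have finite order, so there only the bound is new. Part of the argument applies to wild algebras as well.

\begin{corollary*}\label{cor:2}
Let $A$ be a symmetric algebra, of any representation type, whose indecomposable non-projective modules are all periodic. Then their periods are bounded. If $K$ has positive characteristic, then $A$ is periodic.
\end{corollary*}

One would like to know that every algebra of generalized quaternion type is periodic of period exactly $4$. We do not prove this. Outside the $2$-regular case we only bound the period, and in characteristic zero we do not exclude a unipotent twist which fixes every module.

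Both theorems rest on Crawley-Boevey's theorem that almost all modules over a tame algebra are $\tau$-invariant. The wild configuration in Lemma~\ref{lem:wild} is the one used in \cite[Lemma~4.9]{ES3}, and Section~\ref{sec:main} adapts the study of triangles in \cite[Section~6]{ES3}.

The paper is arranged as follows. Section~\ref{sec:pre} collects the results we quote. Section~\ref{sec:aut} studies automorphisms which fix many modules, and Section~\ref{sec:per} proves the Periodicity Theorem and the corollaries. Sections~\ref{sec:lin} and~\ref{sec:res} show that $\Omega^4$ permutes the simple modules in the $2$-regular case. In Section~\ref{sec:main} we prove that this permutation is trivial.

\section{Preliminary results}\label{sec:pre}

Let $A=KQ/I$ have radical $J$, primitive idempotents $e_i$, projective modules $P_i=e_iA$ and simple modules $S_i$. An arrow $i\to j$ lies in $e_iJe_j$. For an automorphism $\theta$, we write $M_\theta$ for the twist of a module $M$, and ${}_\theta A$ for the bimodule $A$ with left action twisted by $\theta$. We say that $\theta$ \emph{fixes} $M$ if $M_\theta\cong M$.

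\begin{theorem}[{\cite[Theorem~1.4]{GSS}, see also \cite[Section~3]{CDIM}}]\label{th:GSS}
Assume that $\Omega^n(A/J)\cong A/J$. Then $A$ is self-injective and $\Omega^n_{A^e}(A)\cong{}_\sigma A$ for an automorphism $\sigma$ permuting the $e_i$. In particular, $\Omega^n(M)\cong M_{\sigma^{-1}}$ for every indecomposable non-projective module $M$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~D]{CB}}]\label{th:CB}
If $A$ is tame, then in each dimension all but finitely many isomorphism classes of indecomposable modules $M$ satisfy $\tau M\cong M$.
\end{theorem}

Suppose that $A$ is self-injective. The socle of $P_i$ is spanned by an element $s_i\in e_iAe_{\pi(i)}$, where $\pi$ is the Nakayama permutation. Choose a linear form $\vf$ on $A$ with $\vf(s_i)\neq0$ and $\vf(e_iAe_j)=0$ for $j\neq\pi(i)$. The pairing $\vf(xy)$ is non-degenerate, and $\nu$ is given by $\vf(xy)=\vf(y\nu(x))$. We have $\nu(e_i)=e_{\pi(i)}$ and $\vf\nu=\vf$. The translation $\tau$ is the composite of $\Omega^2$ and the twist by $\nu^{\pm1}$. For symmetric $A$ we may take $\nu=\mathrm{id}$. We refer to \cite[Chapter~IV]{SY} for these facts.

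The \emph{separated quiver} of an algebra has two vertices $i',i''$ for each vertex $i$, and an arrow $i'\to j''$ for each arrow $i\to j$. Let $e$ be a sum of some of the $e_i$, and let $Z$ be an unoriented cycle in the separated quiver of $B=eAe$. For $\lambda\in K^*$, put $K$ at each vertex of $Z$, let one chosen arrow of $Z$ act by $\lambda$, and let the others act by $1$. This defines pairwise non-isomorphic indecomposable $B$-modules $N_\lambda$ of Loewy length two, the \emph{band modules} of $Z$. Their top is given by the sources of $Z$ and their socle by the sinks.

The functor $-\otimes_BeA$ is fully faithful, preserves tops, and satisfies $(N\otimes_BeA)e\cong N$. So the induced modules $N_\lambda\otimes_BeA$ are indecomposable, pairwise non-isomorphic and of bounded dimension.

\section{Automorphisms and gradings}\label{sec:aut}

In this section $A$ is self-injective. Let $\Aut_0(A)$ be the linear algebraic group of automorphisms fixing every $e_i$. The elements of $\Aut_0(A)$ which fix a given module form a closed subgroup, because orbits in module varieties are locally closed.

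We consider gradings by an abelian group $G$ in which the $e_i$ have degree $0$ and $J$ is homogeneous. We then choose the arrows of each $eAe$ homogeneous. The \emph{degree} of a walk in a separated quiver is the sum of the degrees of its arrows, with a minus sign for those traversed backwards. A grading is \emph{balanced} if, for all $e$, every closed walk in the separated quiver of $eAe$ has degree $0$. It is \emph{trivial} if there are $g_i\in G$ such that each $e_iAe_j$ is concentrated in degree $g_j-g_i$. A diagonalizable automorphism whose eigenspace grading is trivial is inner.

\begin{lemma}\label{lem:grading}
Let $A$ have a balanced $G$-grading.
\begin{enumerate}[(i)]
\item If $G=\mathbb Z$ and $\sum_i\deg s_i=0$, then the grading is trivial.
\item If $A$ is symmetric and every $e_iAe_i$ lies in degree $0$, then the grading obtained by doubling all degrees is trivial.
\end{enumerate}
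\end{lemma}

\begin{proof}
Let $a_i=\deg s_i$, and let $D(i,j)$ be the set of degrees occurring in $e_iAe_j$. Choose $\vf$ homogeneous on each $e_iA$. The pairing gives $D(j,\pi i)=a_i-D(i,j)$, and hence $D(\pi i,\pi j)=D(i,j)+a_j-a_i$.

In case (i), let $r$ be the order of $\pi$ and put $b_i=\sum_{k=0}^{r-1}a_{\pi^ki}$. Then $D(i,j)=D(i,j)+b_j-b_i$. As $Q$ is connected, $b_i$ does not depend on $i$, so it is $0$. After adding a trivial grading we may therefore assume that all $a_i=0$. In case (ii) this already holds.

Now $\nu$ preserves degrees. For $\pi$-orbits $X,Y$, let $D(X,Y)$ be the union of the sets $D(i,j)$ with $i\in X$ and $j\in Y$. Then $D(Y,X)=-D(X,Y)$. Let $e$ correspond to a union of orbits. If $eAe$ has an arrow of degree $d$ from $X$ to $Y$, then applying $\nu$ shows that such an arrow starts at every vertex of $X$ and ends at every vertex of $Y$.

It follows that all arrows of $eAe$ from $X$ to $Y$ have the same degree. Indeed, given degrees $d\neq d'$, walk alternately forwards along arrows of degree $d$ and backwards along arrows of degree $d'$. This produces a closed walk of degree $k(d-d')$ with $k\geq1$, and $k=1$ in case (ii). This is impossible.

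Take $e$ corresponding to one orbit $X$. In case (i), the set $D(X,X)=-D(X,X)$ consists of non-negative multiples of one integer, so $D(X,X)=\{0\}$. In case (ii) this is assumed. Next take two orbits $X\ne Y$. Every element of $D(X,Y)$ is then the degree of an arrow from $X$ to $Y$, so $D(X,Y)$ has at most one element.

Put $c=1$ in case (i) and $c=2$ in case (ii). If the conclusion fails, there are orbits $X_0,\dots,X_\ell=X_0$ and elements $d_k\in D(X_{k-1},X_k)$ whose sum $d$ satisfies $cd\neq0$. Choose $\ell$ minimal. Then $\ell\geq3$, the orbits $X_1,\dots,X_\ell$ are distinct, and $D(X_k,X_l)$ is empty for distinct non-consecutive orbits. Otherwise the circuit would split into two shorter ones.

Let $e$ correspond to the union of the $X_k$. A non-zero path in $eAe$ between consecutive orbits cannot pass through a third orbit, since this would force $\ell=3$ and $d=0$. So $eAe$ has arrows $X_{k-1}\to X_k$ of degree $d_k$ and arrows $X_k\to X_{k-1}$ of degree $-d_k$. Walk around the circuit using arrows alternately forwards and backwards. We obtain a closed walk of degree $2kd$ with $k\geq1$, and $k=1$ in case (ii). This is a contradiction.
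\end{proof}

\begin{proposition}\label{prop:unip}
Let $\theta\in\Aut_0(A)$. Assume that the determinant of $\theta$ on $\soc A$ is a root of unity, and that every indecomposable module is fixed by a positive power of $\theta$. Then some positive power of $\theta$ fixes all modules and is the product of an inner and a unipotent automorphism.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the Zariski closure of $\langle\theta\rangle$. It contains a positive power of $\theta$, fixes every module, and has determinant $1$ on $\soc A$. It is the product of a torus $T$ and a unipotent group. It suffices to show that every one-parameter subgroup $\chi\colon K^*\to T$ consists of inner automorphisms.

The subgroup $\chi$ defines a $\mathbb Z$-grading with $\sum_i\deg s_i=0$. If this grading is not balanced, then the separated quiver of some $eAe$ has a cycle of degree $d\neq0$. Twisting by $\chi(t)$ sends its band module $N_\lambda$ to $N_{t^{\pm d}\lambda}$. So $\chi$ does not fix the induced module, a contradiction. Now apply Lemma~\ref{lem:grading}(i).
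\end{proof}

The determinant condition will follow from a twisted form of the Hattori--Stallings trace.

\begin{lemma}\label{lem:trace}
Assume that $\Omega^n_{A^e}(A)\cong{}_\sigma A$ with $\sigma\in\Aut_0(A)$ and $n$ even.
\begin{enumerate}[(i)]
\item If $A$ is symmetric, then $\sigma$ is the identity on $\soc A$.
\item If $\nu$ has finite order in $\Out(A)$, then the determinant of $\sigma$ on $\soc A$ is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a projective right module with dual bases $p_k,p_k^*$. For a $\nu$-semilinear map $f\colon P\to P$, put $\Tr(f)=\sum_k\vf(p_k^*(f(p_k)))$. The identity $\vf(xy)=\vf(y\nu(x))$ shows that this is independent of the dual bases. It is additive on exact sequences of projective modules.

Consider the start of the minimal bimodule resolution
\[
0\to{}_\sigma A\to F_{n-1}\to\dots\to F_0\to A\to0 .
\]
Its terms are projective as right modules. Lift $\nu\colon A\to A$ to a chain map $\nu_\bullet$ which is $\nu$-semilinear on both sides. On ${}_\sigma A$ it has the form $y\mapsto u\nu(y)$ for some $u\in A$.

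For $x\in J$, compose $\nu_\bullet$ with left multiplication by $x$. The resulting map sends $J^rF_k$ into $J^{r+1}F_k$. The quotients of this filtration are projective right modules, so its trace on $F_k$ is zero. Comparing the two end terms gives
\begin{equation}\label{eq:trace}
\vf(\sigma(x)u)=\vf(x)\qquad(x\in J).
\end{equation}
If $A$ is symmetric, take $\nu_\bullet=\mathrm{id}$, so that $u=1$. Putting $x=s_i$ proves (i).

In general, write $u\equiv\sum_ju_je_j$ modulo $J$. By \eqref{eq:trace}, $\sigma(s_i)=u_{\pi(i)}^{-1}s_i$. Suppose that $\nu^r$ is conjugation by a unit $w$. Then $\nu_\bullet^r$ and conjugation by $w$ are two lifts of $\nu^r$, so they are homotopic. By minimality of the resolution, they agree on ${}_\sigma A$ modulo $J$. Evaluating at $1$ gives
\[
u\,\nu(u)\cdots\nu^{r-1}(u)\equiv\sigma(w)w^{-1}\equiv1\pmod J .
\]
Hence $(\prod_ju_j)^r=1$, which proves (ii).
\end{proof}

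\section{Proof of the Periodicity Theorem}\label{sec:per}

Assume that the simple $A$-modules are periodic, and let $n$ be an even common multiple of their periods. Theorem~\ref{th:GSS} gives $\Omega^n_{A^e}(A)\cong{}_\sigma A$ with $\sigma\in\Aut_0(A)$. Hence $\Omega^{nk}_{A^e}(A)\cong{}_{\sigma^k}A$ for all $k\geq1$.

\begin{proposition}\label{prop:allper}
Assume that $\nu$ has finite order in $\Out(A)$ and that all indecomposable non-projective modules are periodic. Then the conclusion of part \emph{(i)} of the Periodicity Theorem holds. If $K$ has positive characteristic, then $A$ is periodic.
\end{proposition}

\begin{proof}
Every indecomposable module is fixed by a positive power of $\sigma$. By Lemma~\ref{lem:trace}(ii), Proposition~\ref{prop:unip} applies to $\sigma$. In positive characteristic, unipotent automorphisms have finite order.
\end{proof}

This proves Corollary~\ref{cor:2}.

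Now let $A$ be tame. The operator $\tau^n$ is the twist by an automorphism, so it preserves dimensions. It therefore permutes the indecomposable non-projective modules $M$ of a given dimension with $\tau M\not\cong M$. By Theorem~\ref{th:CB} there are only finitely many of these. Hence every indecomposable non-projective module is $\tau$-periodic.

If $\nu$ has finite order in $\Out(A)$, these modules are then periodic, and Proposition~\ref{prop:allper} applies. This proves (i) and one implication in (ii).

Conversely, let $A$ be periodic. An indecomposable non-projective module is both $\Omega$-periodic and $\tau$-periodic, so it is fixed by a positive power of $\nu$. If $r$ is the order of $\pi$, then $\nu^r\in\Aut_0(A)$. Moreover $\nu^r$ is the identity on $\soc A$, because $\vf\nu=\vf$. By Proposition~\ref{prop:unip}, a positive power of $\nu$ is the product of an inner and a unipotent automorphism. In positive characteristic this gives finite order in $\Out(A)$, and the theorem is proved. \qed

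\medskip

Corollary~\ref{cor:1} is the case $n=4$ of the next result.

\begin{theorem}
Let $A$ be tame and symmetric, let $n$ be an even common multiple of the periods of its simple modules, and let $m=m(A)$. If $K$ has characteristic $p>0$ and $p^k\geq\dim_KA$, then $A$ is periodic of period dividing $2mnp^k$. If $K$ has characteristic $0$, then $\Omega^{2mn}(M)\cong M$ for all indecomposable non-projective modules $M$.
\end{theorem}

\begin{proof}
Let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition in $\Aut_0(A)$. Since $\tau=\Omega^2$, Theorem~\ref{th:CB} shows that $\sigma$ fixes almost all indecomposable modules of each dimension. Stabilizers are closed, so the same holds for $\sigma_s$.

Grade $A$ by the eigenvalues of $\sigma_s$, using the group $K^*$. This grading is balanced. Indeed, a cycle of degree $c\neq1$ would give infinitely many induced band modules of bounded dimension which are not fixed by $\sigma_s$.

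In particular, all loops of $e_iAe_i$ have the same degree $c_i$. The socle of $e_iAe_i$ is spanned by a product of $\ell_i-1$ loops, and has degree $1$ by Lemma~\ref{lem:trace}(i). So $c_i^{\ell_i-1}=1$, and $\sigma_s^m$ is the identity on every $e_iAe_i$. By Lemma~\ref{lem:grading}(ii), $\sigma_s^{2m}$ is inner.

In characteristic $p$ we have $\sigma_u^{p^k}=\mathrm{id}$, and the claim follows. In characteristic $0$, each module is fixed by a positive power of $\sigma$, hence by a positive power of $\sigma_u$. The Zariski closure of $\langle\sigma_u\rangle$ is connected, so $\sigma_u$ itself fixes every module.
\end{proof}

\section{Linear syzygies}\label{sec:lin}

\emph{From now on $A$ is a tame symmetric $2$-regular algebra whose simple modules are periodic.} The opposite algebra has the same properties, so each statement has a dual. We call any element of $e_iJe_j\setminus J^2$ an \emph{arrow} $i\to j$. The word \emph{independent} always means linearly independent modulo $J^2$.

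All matrices have entries in $J$. They represent maps between projective modules $P=\bigoplus P_i$, acting on columns. The corresponding left module of rows is $P^*=\bigoplus Ae_i$. The symmetrizing form $\vf$ gives a perfect pairing of $P^*$ with $P$. The orthogonal of the $k$-th radical power is the $k$-th socle $\soc_k$, and the orthogonal of the row space of a matrix is its kernel.

\begin{lemma}\label{lem:a}
There is $a\in J$ with $aJ=J^2=Ja$. The left and right annihilators of $a$ lie in $\soc_2A$.
\end{lemma}

\begin{proof}
The separated quiver of $A$ is a disjoint union of cycles. Let $Z$ be one of them, with source set $U$ and sink set $U'$, and put $e_U=\sum_{u\in U}e_u$. For non-zero scalars $x_\alpha$, let $a_Z=\sum_{\alpha\in Z}x_\alpha\alpha$. Then
\[
N=e_UA/(a_ZA+e_UJ^2)
\]
is a band module of $Z$. Up to sign, its parameter is the alternating product of the $x_\alpha$. By Theorem~\ref{th:CB}, $\tau N\cong N$ for generic $x_\alpha$.

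The top of $\Omega(N)$ is isomorphic to $\soc\tau N$, so it has length $|U'|$. The $|U'|$ elements $a_Ze_v$, for $v\in U'$, are independent. Hence they generate $\Omega(N)=a_ZA+e_UJ^2$, and so $e_UJ^2=a_ZJ$. Thus $a=\sum_Za_Z$ satisfies $aJ=J^2$. Dually, $Ja=J^2$ for generic $x_\alpha$. The last assertion follows by taking orthogonals.
\end{proof}

\begin{lemma}\label{lem:inf}
There is no infinite complex $\dots\to F_2\to F_1\to F_0$ of non-zero projective modules in which every differential has independent columns.
\end{lemma}

\begin{proof}
Suppose that $F_\bullet$ is such a complex. Put $S=A/J$ and $E=\Ext^1_A(S,S)=\Hom_A(J,S)$. In the derived category we have $\Hom(F_\bullet,S[k])=\Hom_A(F_k,S)\neq0$. The differential induces an injection $F_{k+1}/F_{k+1}J\to F_kJ/F_kJ^2$. Therefore the Yoneda product
\[
E\otimes\Hom_A(F_k,S)\to\Hom_A(F_{k+1},S)
\]
is surjective, and $E^k\neq0$ for all $k$.

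Let $n$ be a common period of the simple modules. In the stable category there is then a non-zero composite
\[
S_i\to\Omega^{-1}(S_l)\to\dots\to\Omega^{-n}(S_j)\cong S_j .
\]
It is an isomorphism, so $S_i$ is a direct summand of $\Omega^{-1}(S_l)=P_l/\soc P_l$. But this module is indecomposable and not simple.
\end{proof}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[(i)]
\item For each arrow $\beta\colon i\to j$, the modules $P_i/\beta A$ and $Ae_j/A\beta$ are uniserial.
\item The product of two consecutive arrows is never zero.
\item We have $\soc_2A\subseteq J^2$. If $xJ\subseteq J^3$ or $Jx\subseteq J^3$, then $x\in J^2$. Moreover, $e_iJ^2/e_iJ^3$ and $J^2e_i/J^3e_i$ have dimension $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\beta,\bar\beta$ be independent arrows starting at $i$. By Lemma~\ref{lem:a}, $e_iJ^k/e_iJ^{k+1}$ is spanned by $\beta a^{k-1}$ and $\bar\beta a^{k-1}$. So every radical layer of $P_i/\beta A$ has dimension at most one. The other claim is dual.

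(ii) Suppose that $\beta\delta=0$ for arrows $\beta\colon i\to j$ and $\delta\colon j\to v$. Then $A\delta$ is a quotient of $Ae_j/A\beta$, so it is uniserial. Hence it does not contain $\soc_2(Ae_v)$. Its orthogonal $\{y\in P_v:\delta y=0\}$ is therefore not contained in $J^2$, and so contains an arrow. Repeating this gives an infinite complex, contrary to Lemma~\ref{lem:inf}.

(iii) Each $e_iJ^2$ is non-zero, so $\soc_2A\subseteq J$. If an arrow $\beta\colon i\to j$ lay in $\soc_2A$, it would induce a map $e_jJ/e_jJ^2\to Ks_i$. This map has non-zero kernel, contrary to (ii). So $\soc_2A\subseteq J^2$.

If $xa\in J^3=J^2a$, then $x\in J^2+\soc_2A=J^2$. Thus right multiplication by $a$ is a bijection $e_iJ/e_iJ^2\to e_iJ^2/e_iJ^3$. The remaining claims are dual.
\end{proof}

\begin{lemma}\label{lem:count}
Let $f$ be an $r\times s$ matrix with independent rows, and let $g$ be an $s\times t$ matrix with independent rows and independent columns. If $fg=0$, then $\Ker g$ contains at least $2t-2s+r$ independent columns.
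\end{lemma}

\begin{proof}
Let $P$ be the domain of $g$, and let $X\subseteq P^*$ be its row space. The rows of $f$ give $r$ independent relations among the $s$ generators of $X$. So $JX/J^2X$ has dimension at most $2s-r$. Since $J^2X=aJX$, the kernel of left multiplication by $a$ on $JX$ also has dimension at most $2s-r$.

Put $X_2=X\cap\soc_2P^*$. The rows of $g$ are independent, so $X_2\subseteq X\cap J^2P^*=JX$. Also $aX_2\subseteq\soc P^*$, which has dimension $t$. Hence $\dim X_2\leq2s-r+t$.

The orthogonal of $X_2$ is $\Ker g+PJ^2$, and $\dim P/PJ^2=3t$. So the image of $\Ker g$ in $P/PJ^2$ has dimension at least $2t-2s+r$. Finally, $\Ker g\subseteq PJ$ because the columns of $g$ are independent.
\end{proof}

\begin{lemma}\label{lem:square}
Let $g$ be a $2\times2$ matrix with independent columns.
\begin{enumerate}[(i)]
\item If $fg=0$ for a matrix $f$ with independent columns, then $g$ has independent rows.
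\item If $g$ has independent rows, then $fg\neq0$ for every matrix $f$ with two independent rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, after a change of basis, the second row of $g$ lies in $J^2$. The first row then consists of two independent arrows with a common source. So every entry $x$ of the first column of $f$ satisfies $xJ\subseteq J^3$. One of these entries is an arrow, contrary to Lemma~\ref{lem:basic}(iii).

(ii) Suppose that $fg=0$. Lemma~\ref{lem:count} gives a $2\times2$ matrix $h$ with independent columns and $gh=0$. By (i), its rows are independent too. We may thus repeat the argument indefinitely, contrary to Lemma~\ref{lem:inf}.
\end{proof}

\begin{proposition}\label{prop:ker}
Let $w=(\alpha,\bar\alpha)\colon P^+\to P_i$ be given by two independent arrows starting at $i$. There is a $2\times2$ matrix $M$ with independent columns and $wM=0$. Every such $M$ has independent rows and satisfies $\Im M=\Ker w$.
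\end{proposition}

\begin{proof}
Put $Y=\Ker w$ and $L=\Im M$. The surjection $P^+J/P^+J^2\to e_iJ^2/e_iJ^3$ has a kernel of dimension $2$. This kernel lifts to $Y$, because $wP^+J^2=e_iJ^3$. So $M$ exists and $Y\subseteq L+P^+J^2$. The rows of $M$ are independent by Lemma~\ref{lem:square}(i).

The orthogonal $Y^\perp$ is $Aw$, and $L^\perp$ consists of the rows killed by $M$. By Lemma~\ref{lem:square}(ii), these two modules agree modulo $J^2$. Hence
\[
Y\cap\soc_2P^+=L\cap\soc_2P^+ .
\]
By Lemma~\ref{lem:basic}(iii), an element $x\in Ae_i$ with $x\alpha,x\bar\alpha\in J^3$ lies in $J^2$. Taking orthogonals gives $\soc_2P_i\subseteq w\,\soc_3P^+$.

Now let $y\in Y\cap P^+J^2$, and write $y=y'a$ with $y'\in P^+J$. Then $wy'a=0$, so $wy'\in\soc_2P_i$. Choose $y''\in\soc_3P^+$ with $wy''=wy'$. Then
\[
y=(y'-y'')a+y''a\in YJ+(Y\cap\soc_2P^+)\subseteq YJ+L .
\]
Therefore $Y=L+YJ$, and so $Y=L$.
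\end{proof}

\section{Resolutions of simple modules}\label{sec:res}

Put $V=J/J^2$. A \emph{quadratic relation} is an element of the kernel $R$ of the multiplication $V\otimes_{A/J}V\to J^2/J^3$. By Lemma~\ref{lem:basic}(iii), the spaces $e_jR$ and $Re_j$ have dimension $2$. Moreover, in any basis of arrows, every arrow occurs as a first factor and as a second factor in some quadratic relation. For example, if $\bar\beta$ did not occur as a first factor, the other arrow $\beta$ with the same source would satisfy $\beta J\subseteq J^3$.

\begin{lemma}\label{lem:wild}
Let $\beta,\beta^*$ be independent arrows ending at a vertex $x$, and let $\delta,\bar\delta$ be independent arrows starting at $x$. If $\beta\delta\in J^3$, then $\beta^*\bar\delta$ occurs in a quadratic relation.
\end{lemma}

\begin{proof}
Suppose not. Then $\beta\bar\delta$ occurs in a quadratic relation. Let $j$ be the source of $\beta$ and $v$ the target of $\bar\delta$. Let $\bar\beta\colon j\to y$ be a second arrow from $j$, where we take $\bar\beta=\beta^*$ if $\beta^*$ starts at $j$. Then $e_jR$ has a basis
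\[
\beta\delta,\qquad r=\beta\bar\delta+\bar\beta\gamma ,
\]
for an arrow $\gamma\colon y\to v$. Let $\bar\gamma$ be a second arrow from $y$. If $y=x$, then $\gamma$ is a multiple of $\delta$, and we take $\bar\gamma=\bar\delta$. In all cases, neither $\beta^*\bar\delta$ nor $\bar\beta\bar\gamma$ occurs in a quadratic relation.

The algebra $A/J^3$ is graded by path length. Let $\Lambda$ be the part of the corresponding $\mathbb Z$-covering in degrees $0,1,2$. It has two layers of arrows, each a copy of the separated quiver. Choose bases containing $\beta,\beta^*,\bar\beta$ in the first layer and $\delta,\bar\delta,\gamma,\bar\gamma$ in the second. Factor out all paths of length two except $\beta\bar\delta$, $\bar\beta\gamma$, $\beta^*\bar\delta$ and $\bar\beta\bar\gamma$. In the quotient $\Lambda'$, the only further relation is $r$.

Assign degrees $0$ and $1$ alternately to the arrows on the cycle through $\beta$ in the first layer, with $\deg\beta=0$. Do the same on the cycle through $\gamma$ in the second layer, with $\deg\gamma=0$. Give all other arrows degree $0$. Then $r$ is homogeneous. The corresponding $\mathbb Z$-covering of $\Lambda'$ has as a quotient the algebra with quiver
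\[
\xymatrix@R=1.3pc@C=1.1pc{
\bullet\ar[dr]&&\bullet\ar[dl]\ar[dr]_{\beta^*}&&j\ar[dl]_{\beta}\ar[dr]^{\bar\beta}\\
&\bullet&&x\ar[dr]_{\bar\delta}&&y\ar[dl]^{\gamma}\ar[dr]^{\bar\gamma}&&\bullet\ar[dl]\\
&&&&v&&\bullet}
\]
and the single relation $r$. The nine vertices are distinct, since the three rows lie in degrees $(-2,-1,0)$, $(-1,0,1,2)$ and $(1,2)$.

Quotients and Galois coverings of tame algebras are tame \cite[Proposition~2]{DS}, and the Tits form of a tame triangular algebra is non-negative on positive vectors \cite{Pe}. However, on the vector with rows $(1,4,4)$, $(2,6,6,2)$, $(4,4)$, the Tits form takes the value $145-162+16=-1$.
\end{proof}

\begin{corollary}\label{cor:uni}
Let $\beta\delta\in J^3$ be a product of arrows with middle vertex $x$. There is no uniserial module $U$ such that, for $U_k=UJ^k$ and some $s\geq2$,
\[
U_s\neq0,\qquad U_{s-1}/U_s\cong S_x,\qquad U_{s-2}\beta\subseteq U_s,\qquad U_{s-1}\delta\subseteq U_{s+1}.
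\]
\end{corollary}

\begin{proof}
Otherwise $\beta^*\bar\delta$ is the only path of length two inducing a non-zero map $U_{s-2}/U_{s-1}\to U_s/U_{s+1}$. So it occurs in no quadratic relation, contrary to Lemma~\ref{lem:wild}.
\end{proof}

\begin{proposition}\label{prop:res}
For each vertex $i$ there are a vertex $v$ and an exact sequence
\[
0\to S_v\to P_v\xrightarrow{d}P^-\xrightarrow{M}P^+\xrightarrow{w}P_i\to S_i\to0 ,
\]
where $w$ and $M$ are as in Proposition~\ref{prop:ker}, and $d$ is a column of two independent arrows ending at $v$. In particular, $\Omega^4(S_i)\cong S_v$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:count} to $w=(\alpha,\bar\alpha)$ and $M=(m_{ab})$. It gives a column $d=(\delta_1,\delta_2)^{\mathrm T}$, ending at a vertex $v$ and non-zero modulo $J^2$, with $Md=0$.

Suppose that $\delta_1,\delta_2$ are independent. By the dual of Proposition~\ref{prop:ker}, the rows killed by $d$ form the row space of $M$. Taking orthogonals gives $\Ker M=\Im d$. Also $\Ker d=\soc P_v$, so we are done. It remains to exclude that $\delta_1,\delta_2$ are dependent.

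\smallskip
(1) In the dependent case we may change bases so that $\delta_2\in J^2$. Then $m_{11}\delta_1$ and $m_{21}\delta_1$ lie in $J^3$. By Lemma~\ref{lem:basic}(iii), $m_{11}$ and $m_{21}$ are dependent. So we may assume that
\begin{equation}\label{eq:shape}
m_{11},\ m_{22},\ \delta_1\ \text{ are arrows},\qquad m_{21},\ \delta_2\in J^2 .
\end{equation}
For every triple $(w,M,d)$ of this shape we have $m_{21}\neq0$, since otherwise $\alpha m_{11}=0$. Choose a triple with $m_{21}\in J^s$ and $s\geq2$ maximal.

For $p\in J$, we may subtract from the first column of $M$ the second column times $p$, and replace $\delta_2$ by $\delta_2+p\delta_1$. For $p'\in J$, we may subtract from the second row $p'$ times the first row, and replace $\alpha$ by $\alpha+\bar\alpha p'$. Both operations preserve \eqref{eq:shape} and the equations $wM=0$, $Md=0$.

Let $\mu$ be an arrow with the same source as $m_{22}$ and independent of it, and let $l$ be its target. By a column operation we may assume that $m_{21}=\mu q$ with $q\in e_lJ^{s-1}$.

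\smallskip
(2) By Proposition~\ref{prop:ker}, the kernel of $(\mu,m_{22})$ is the image of a matrix $N=(n_{ab})$ with independent rows and columns. We may assume that $n_{11}$ is an arrow. Put $C=n_{11}A+n_{12}A$, so that $\mu C\subseteq m_{22}J$. We claim that
\begin{equation}\label{eq:q}
q\notin C+J^{s-2}m_{11}+J^s .
\end{equation}
Otherwise $m_{21}\equiv m_{22}p+p'm_{11}$ modulo $J^{s+1}$, with $p\in J$ and $p'\in J^{s-1}$. The two operations then replace $m_{21}$ by an element of $p'm_{12}p+J^{s+1}=J^{s+1}$, contrary to the choice of $s$.

\smallskip
(3) Consider the uniserial module $U=P_l/n_{11}A$, and put $U_k=UJ^k$. The image of $C$ in $U$ is non-zero. Otherwise a column operation on $N$ would produce a column $(0,n')^{\mathrm T}$ with $n'$ an arrow and $m_{22}n'=0$, contrary to Lemma~\ref{lem:basic}(ii).

By \eqref{eq:q}, the image of $q$ generates $U_{s-1}$, the image of $C$ lies in $U_s$, and $U_{s-2}m_{11}\subseteq U_s$. In particular $U_s\neq0$.

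The second row of $Md=0$ says that $(q\delta_1,\delta_2)^{\mathrm T}$ lies in $\Im N$. Both entries lie in $J^2$, and the columns of $N$ are independent. Hence $q\delta_1\in CJ$, and so $U_{s-1}\delta_1\subseteq U_{s+1}$. Since $m_{11}\delta_1\in J^3$, this contradicts Corollary~\ref{cor:uni}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

By Proposition~\ref{prop:res}, there is a permutation $\sigma$ of the vertices with $\Omega^4(S_i)\cong S_{\sigma i}$.

\begin{proposition}\label{prop:id}
The permutation $\sigma$ is the identity.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:GSS}, $\Omega^4$ is the twist by an automorphism of $A$, so $\sigma$ is induced by an automorphism of $Q$. By Theorem~\ref{th:CB}, this twist fixes almost all indecomposable modules of each dimension. The tops and socles of these modules are $\sigma$-invariant. Applied to band modules, this shows that $\sigma$ preserves each cycle of the separated quiver. Assume that $\sigma\neq\mathrm{id}$.

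\smallskip
(1) \emph{The permutation $\sigma$ has no fixed vertex, and $Q$ has no double arrows.}

Suppose that $\sigma$ fixes $u$ and interchanges two distinct successors of $u$. Then it reflects the cycle through $u'$. The twist sends its band modules $N_\lambda$ to $N_{c/\lambda}$ for a constant $c$, and so fixes at most two of them. This is impossible. So the successors of a fixed vertex are fixed. A connected $2$-regular quiver is strongly connected, and therefore no vertex is fixed. The source of a double arrow would be the only source of its cycle, and so would be fixed.

\smallskip
(2) \emph{Angles.}

Call a path $i\to j\to x$ an \emph{angle at $j$} if it occurs in a quadratic relation, and denote it by $(i,j,x)$. By Proposition~\ref{prop:res}, there is, up to a scalar, one quadratic relation from $i$ to each of the two predecessors of $\sigma i$, and no other. So an angle $(i,j,x)$ has a \emph{closing arrow} $x\to\sigma i$. The equation $Md=0$ shows that
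\[
\rho(i,j,x)=(j,x,\sigma i)
\]
is again an angle. The map $\rho$ is injective, so it permutes the angles.

Consequently, the numbers of angles having a given arrow as first, as second and as closing arrow are equal. This number is $1$ or $2$, and is $\sigma$-invariant. We call the arrow \emph{light} or \emph{heavy} accordingly. An angle whose closing arrow is light is the only term of its relation, so it lies in $J^3$.

Let $t_u$ be the number of angles at $u$. Every arrow into or out of $u$ lies on one of them, so $t_u\in\{2,3,4\}$.

\smallskip
(3) \emph{We have $t_u\neq2$ for all $u$.}

Suppose that $t_u=2$. If there is no loop at $u$, the two paths of length two through $u$ which are not angles match the incoming arrows with the outgoing arrows. Suppose instead that there is a loop $\varepsilon$ at $u$, and let $\beta$ and $\gamma$ be the other arrows into and out of $u$. If $\varepsilon^2$ were an angle, then so would be $\rho(\varepsilon^2)=\varepsilon\gamma$, giving $t_u\geq3$. So the angles at $u$ are $\beta\varepsilon$ and $\varepsilon\gamma$, and $\beta\gamma$ is not an angle.

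Put $e=1-e_u$. Take the arrows not incident with $u$, together with the non-angles through $u$ whose ends differ from $u$. In both cases these form a $2$-regular quiver on the vertices other than $u$. They are linearly independent modulo $(\rad eAe)^2$, since that ideal is spanned modulo $J^3$ by paths of length two avoiding $u$.

So $\sigma u$ is a source of a cycle in the separated quiver of $eAe$. The induced band modules have $S_{\sigma u}$ but not $S_u$ in their top. This is a contradiction.

\smallskip
(4) \emph{We have $t_u=4$ for all $u$.}

Suppose first that $t_u=3$ for all $u$. At each vertex, one incoming and one outgoing arrow are then light, and they form the unique non-angle there. In particular, no angle consists of two light arrows.

Take an angle $\beta\delta$ whose closing arrow is light. Applying $\rho$ and $\rho^2$ shows that $\delta$ and $\beta$ are heavy. So the other two arrows $\beta^*,\bar\delta$ at the middle vertex form a non-angle, while $\beta\delta\in J^3$. This contradicts Lemma~\ref{lem:wild}.

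So $t_z=4$ for some $z$, and all arrows at $z$ are heavy. Let $x,y$ be the predecessors and $j,k$ the successors of $z$. The four closing arrows join $\{j,k\}$ to $\{\sigma x,\sigma y\}$, and form a cycle of the separated quiver. Hence $\sigma$ interchanges $x$ with $y$, and $j$ with $k$. The two arrows $x\to z$ and $x\to\sigma z$ are then both heavy, so $t_x=4$. Likewise $t_y=4$. By strong connectivity, $t_u=4$ for all $u$.

\smallskip
(5) \emph{The final contradiction.}

We now know that every path of length two is an angle. We also know that the predecessors, and the successors, of any vertex form a $\sigma$-orbit of size two.

Fix $i$. For a module $X$, let $\epsilon(X)$ be the multiplicity of $S_i$ in $X$ minus that of $S_{\sigma i}$. Then $\epsilon(P^+)=\epsilon(P^-)=0$ and $\epsilon(P_{\sigma i})=-\epsilon(P_i)$. The sequence of Proposition~\ref{prop:res} gives $2=2\epsilon(P_i)$, so $\epsilon(P_i)=1$.

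On the other hand, $e_uJ^2=\alpha J$ for every arrow $\alpha\colon u\to j$. Thus $P_u/\alpha A$ has length two, and there is no uniserial module of length three. Write $L_k(u)=e_uJ^k/e_uJ^{k+1}$. For $k\geq1$, the layer $L_{k+1}(u)$ is a quotient of $L_k(j)$. By induction, each $L_k(i)$ with $k\geq1$ is a quotient of a module $S_l\oplus S_{\sigma l}$.

By Lemma~\ref{lem:a}, the dimensions of these layers do not increase with $k$. So only the last layer $L_h(i)\cong S_i$, and possibly $L_{h-1}(i)$, are simple.

Suppose that $L_{h-1}(i)\cong S_{\sigma i}$. Then there is an arrow $\sigma i\to i$, hence also a loop at $i$. This makes $L_h(i)$ a quotient of $L_{h-1}(i)$, which is absurd. So the top and the socle of $P_i$ each contribute $1$ to $\epsilon(P_i)$, and no layer contributes negatively. Thus $\epsilon(P_i)\geq2$, a contradiction.
\end{proof}

We can now complete the proof of the Main Theorem. Assume (i). By Proposition~\ref{prop:id}, $\Omega^4(S_i)\cong S_i$ for all $i$. By Proposition~\ref{prop:ker}, $\Omega^2(S_i)$ is not simple, so the period is exactly $4$. The band modules show that $A$ is representation-infinite. Hence $A$ is of generalized quaternion type, and (iii) follows from the Main Theorem of \cite{ES3}. The same theorem gives the equivalence of (iii) and (iv). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. \qed

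\end{document}
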